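\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\lk{{\rm lk}}
\def\Arf{{\rm Arf}}
\def\Int{{\rm Int}\,}
\def\tw{{\rm tw}}
\def\spin{{\rm spin}}

\newtheorem*{thmAbs}{Theorem}
\newtheorem*{corAbs}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\defn}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}

\title{The concordance classification of primitively linked surfaces in $4$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All manifolds and embeddings in this paper are smooth. Let $F_1$ and $F_2$ be closed connected oriented surfaces. Call an embedding $f:F_1\sqcup F_2\to S^4$ {\it primitive} if the linking numbers of curves on either component with the other component together generate $\Z$. Tying a trefoil along a curve $\gamma$ of odd linking number turns $f$ into a new embedding $f^\gamma$.

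\begin{thmAbs}
Every embedding with the same linking numbers and Rokhlin forms as a primitive embedding $f$ is concordant to $f$ or to $f^\gamma$. These two are concordant if and only if the double linking number of $f$ is non-zero.
\end{thmAbs}

More generally, we give complete concordance invariants for primitive links with any number of null-homologous components in any closed simply connected $4$-manifold. It is unknown whether every link of $2$-spheres in $S^4$ is slice. Our classification shows that for two components one handle is enough.

\begin{corAbs}
Every link $S^2\sqcup S^2\to S^4$ bounds in $D^5$ the disjoint union of a punctured $S^1\times S^2$ and a $3$-ball.
\end{corAbs}
\end{abstract}

\maketitle

\section{Introduction.}

\subsection*{Statement of the main result.}~\\
Throughout, $X$ is a closed simply connected oriented smooth $4$-manifold, and $F=F_1\sqcup\dots\sqcup F_r$ is a union of closed connected oriented surfaces. A {\it link} is a smooth embedding $f:F\to X$ all of whose components are null-homologous. Two links are {\it concordant} if they are the two ends of a proper smooth embedding $F\times I\to X\times I$. A {\it $2$-link} is a link of $2$-spheres in $S^4$.

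The statements involve the following notions, all defined at the end of this section:
\begin{itemize}
\item the linking classes $a_{ij}\in H^1(F_i)$ and, for spin $X$, the Rokhlin forms $q_i$; together they form the {\it datum} $D$ of a link;
\item the double linking numbers $d_{ij}\in\Z_2$ and the abelian group $G_D$, which are computed from $D$;
\item the link $f^{\gamma,K}$ obtained by tying a knot $K$ along a curve $\gamma\subset F$; we write $f^\gamma$ when $K$ is the trefoil;
\item the connected sum $f\#g$ with a $2$-link $g$, and stabilization.
\end{itemize}

Let $V$ be the free abelian group with basis $m_1,\dots,m_r$. For $\gamma\in H_1(F_i)$ put $\ell_i(\gamma):=\sum_{j\ne i}a_{ij}(\gamma)m_j$. A link, or its datum, is {\it primitive} if the elements $\ell_i(\gamma)\wedge m_i$ generate $\Lambda^2V$. For $r=2$ this says that the values of $a_{12}$ and $a_{21}$ together generate $\Z$.

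\begin{thm}\label{thm2}
Let $f:F_1\sqcup F_2\to S^4$ be a primitive link. Let $\gamma$ be a simple closed curve on one component whose linking number with the other component is odd. Then every link with the same datum as $f$ is concordant to $f$ or to $f^\gamma$. The links $f$ and $f^\gamma$ are concordant if and only if $d_{12}=1$.
\end{thm}

\begin{rem}
Write $S^4=S^1\times D^3\cup D^2\times S^2$. A knot $K\subset\Int D^3$ gives a primitive link $f_K$ with components $S^1\times K$ and $0\times S^2$. Here $d_{12}=0$. Theorem \ref{thmr} and Lemma \ref{lemKnot} below show that $f_K$ and $f_{K'}$ are concordant if and only if $\Arf(K)=\Arf(K')$.
\end{rem}

Theorem \ref{thm2} is deduced from a classification for all $r$ and $X$. In Section 2 we assign an element $\theta(f',f)\in G_D$ to any two links with the same datum $D$. It records the framed intersections of their Seifert manifolds.

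\begin{thm}\label{thmr}
Two primitive links $f,f':F\to X$ are concordant if and only if they have the same datum $D$ and $\theta(f',f)=0\in G_D$.
\end{thm}

For example, if $X$ is not spin and $r\le3$, then $G_D=0$ and the linking classes are complete invariants.

The next theorem determines the values of the invariants, up to adding unknotted handles. The elements $\tau_i$ are defined together with $G_D$.

\begin{thm}\label{thmReal}
Let $X=S^4$ and let $D$ be a primitive datum.
\begin{itemize}
\item[(I)] Some stabilization of $D$ is the datum of a link if and only if $\tau_1+\dots+\tau_r=0$.
\item[(II)] If $D$ is the datum of $f$ and $x\in G_D$, then there are a stabilization $f^+$ of $f$ and a link $f'$ with the same datum as $f^+$ such that $\theta(f',f^+)=x$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $g$ be a $2$-link with $r$ components.
\begin{itemize}
\item[(I)] For every primitive link $f:F\to S^4$, the link $f\#g$ is concordant to $f$.
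\item[(II)] The components of $g$ bound disjoint $3$-manifolds in $D^5$, the $i$-th of which is a punctured connected sum of $r-i$ copies of $S^1\times S^2$.
\end{itemize}
\end{cor}

\subsection*{Discussion of the main result.}~\\
Concordance of {\it connected} surfaces is understood. Kervaire \cite{Ke} proved that every $2$-knot is slice. Embeddings of a connected oriented surface in $S^4$ are classified by the Rokhlin form, see \cite{BS}. Sunukjian \cite{Su} proved that unparametrized connected oriented surfaces in $X$ are classified by genus and homology class; see also \cite{He}.

For several components much less is known. Links in $S^4$ are classified up to the coarser relation of bordism by double and triple linking numbers \cite{San, CKSS}. Further obstructions to concordance were found by
\begin{itemize}
\item Sato \cite{Sato} and Saito \cite{Sai}, for links with vanishing linking classes;
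\item Audoux, Meilhan and Yasuhara \cite{AMY}, who extended Milnor's invariants to surfaces;
\item Miller and Stees \cite{MS}, for links of spheres in $X\ne S^4$.
\end{itemize}
We know of no earlier complete concordance classification for any non-zero value of the linking classes.

The primitive links form a large class. By Stallings' exact sequence \cite{St}, a link in $S^4$ is primitive exactly when all nilpotent quotients of its group are abelian. So the abelian links of \cite{IN} are primitive. Any link becomes primitive after attaching $\binom r2$ tubes. In contrast with Theorem \ref{thm2}, classical links of linking number one have a rich concordance theory \cite{FP}.

We do not classify non-primitive links. That problem contains the open question whether every $2$-link is slice \cite[Problem 1.56]{Ki}. Section 8 shows that Theorem \ref{thm2} fails without primitivity.

The presentation of the proof follows Avvakumov's classification of Brunnian embeddings $S^2\times S^1\sqcup S^3\to S^6$ \cite{Av}. There a link is put in a standard position, and framed intersections with Seifert manifolds give integers. One may then add to a Seifert manifold a closed submanifold which is trivial in $S^6$ but linked with the link. This changes the integers by multiples of a linking number, and accounts for all of their ambiguity. As a result, a component that is not simply connected absorbs non-trivial links of spheres.

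Three steps of our proof resemble this mechanism. In Lemma \ref{lemChange} we add the boundary $F_i\times S^1$ of a tubular neighborhood to a Seifert manifold, which produces the relations in $G_D$. In Lemma \ref{lemSpheres} we add linked tori $\gamma\times S^1$ to a $2$-cycle to make it spherical. In Section 5 the same tori remove the part of the obstruction that involves $H_2(X)$. Corollary \ref{cor}(I) is the analogue of the absorption in \cite{Av}.

Building a concordance by surgery on a $5$-dimensional bordism between exteriors is an old method. See Cappell and Shaneson \cite{CS}, Le Dimet \cite{LD}, Sunukjian \cite{Su}, and especially Cochran's slicing criterion for $2$-links \cite{Co}. The twisted structures of Section 4 follow Kreck \cite{Kr}. The link $f^{\gamma,K}$ is the rim surgery of Fintushel and Stern \cite{FS}.

\subsection*{Definition of the datum.}~\\
Let $E_f$ be the closure of the complement to a tubular neighborhood of $f(F)$. Since $H_1(X)=0$ and the components are null-homologous, the oriented meridians identify $H_1(E_f)$ with $V$.

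Up to homotopy, $f(F_i)$ has a unique normal framing for which the push-off of every closed curve $\gamma\subset F_i$ has zero $m_i$-coordinate. This is the {\it Seifert framing}. The class of the push-off is $\ell_i(\gamma)=\sum_{j\ne i}a_{ij}(\gamma)m_j$, where $a_{ij}(\gamma):=\lk(f(\gamma),f(F_j))$.

If $X$ is spin, the Seifert framing induces a spin structure on $F_i$. Its quadratic form $q_i:H_1(F_i;\Z_2)\to\Z_2$ is the {\it Rokhlin form}. It vanishes on a simple closed curve exactly when the induced spin structure on the curve bounds.

An abstract {\it datum} is any collection of classes $a_{ij}\in H^1(F_i)$, $i\neq j$, together, when $X$ is spin, with quadratic refinements $q_i$ of the intersection forms. Put
$$d_{ij}:=q_i(PD\,a_{ij})\in\Z_2,\qquad t_{ijk}:=\langle a_{ij}\cup a_{ik},[F_i]\rangle\in\Z,$$
where $PD$ is Poincar\'e duality.

\subsection*{Definition of $\tau_i$ and $G_D$.}~\\
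Let $R$ be the graded ring with generators $m_1,\dots,m_r,\eta$ of degree one and relations
$$m_im_j=-m_jm_i\ \ (i\ne j),\qquad m_i^2=\eta m_i=m_i\eta,\qquad 2\eta=0,\qquad \eta^3=0.$$
If $X$ is not spin, add the relation $\eta=0$. The degree four part $R_4$ is $\Z^{\binom r4}\oplus\Z_2^{\binom r3+\binom r2}$ for spin $X$, and $\Z^{\binom r4}$ otherwise. Put
$$\tau_i:=\Big(\sum_{j<k}t_{ijk}m_jm_k+\sum_jd_{ij}\eta m_j+\Arf(q_i)\eta^2\Big)m_i\in R_3,$$
where $j,k\ne i$. Let $I_D\subset R_4$ be the subgroup generated by all products $m_j\tau_i$, including those with $j=i$. Define $G_D:=R_4/I_D$.

For spin $X$ the equation $\sum\tau_i=0$ means that
$$\Arf(q_i)=0,\qquad d_{ij}=d_{ji},\qquad t_{ijk}+t_{jki}+t_{kij}=0.$$

\subsection*{Construction of $f^{\gamma,K}$, $f\#g$, and stabilizations.}~\\
Let $\gamma\subset F_i$ be a simple closed curve. Take a tubular neighborhood $S^1\times D^3$ of $f(\gamma)$ that meets $f(F)$ in $S^1\times D^1$. Replacing $D^1$ by an arc knotted as $K$ gives the link $f^{\gamma,K}$.

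Take a $4$-ball meeting $f$ in $r$ parallel flat discs, one on each component, and a similar ball for a $2$-link $g$. Remove both balls and glue what remains, matching the components and the orientations. The result is $f\#g$. Our statements hold for all choices in these two constructions.

A {\it stabilization} of $f$ is obtained by finitely many connected sums of components with unknotted tori lying in small balls. The effect on the datum is to add tori with zero linking classes and with the Rokhlin form of the unknotted torus. This does not change $\tau_i$ or $G_D$.

\section{Plan of the proof of the main result.}

Here we define $\theta$, state six lemmas, and derive the results of the introduction from them. Section 3 proves Lemmas \ref{lemChange} and \ref{lemInv}. Section 5 proves Lemma \ref{lemConc}, and Section 7 proves Lemma \ref{lemReal}; both rely on Section 4. Section 6 proves Lemmas \ref{lemKnot} and \ref{lemSum}.

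Sections 2 and 3 are worded for spin $X$. If $X$ is not spin, erase all spin structures, let $\Omega_*(T)$ mean $H_*(T;\Z)=R$, and let the class of a manifold mean the image of its fundamental class.

\defn{Definition of $\Omega_*(T)$ and $M_J$}
Let $T:=\R^r/\Z^r$, so that $H_1(T)=V$ and $H_2(T)=\Lambda^2V$. Let $\Omega_*(T)$ be the spin bordism of $T$, with the product induced by addition in $T$.

Take a map of a closed manifold $M$ to $T$ and a subset $J\subset\{1,\dots,r\}$. Denote by $M_J$ the framed preimage of a regular value of the composition $M\to T\to(\R/\Z)^J$. The suspension of $T$ is homotopy equivalent to a wedge of spheres. Hence the classes $[M_J]$ give an isomorphism
$$\Omega_n(T)\cong\bigoplus_J\Omega^{\spin}_{n-|J|}.$$

Denote by $m_i\in\Omega_1(T)$ the $i$-th coordinate circle with the bounding spin structure. Denote by $\eta$ the non-bounding circle mapped to a point. The groups $\Omega_n^{\spin}$, $n\le4$, are $\Z$, $\Z_2\eta$, $\Z_2\eta^2$, $0$, $\Z$, and the last is detected by the signature. We have $m_i^2=\eta m_i$, because the antidiagonal in a product of two bounding circles is non-bounding. So $\Omega_n(T)=R_n$ for $n\le3$, and $R_4$ is the subgroup of $\Omega_4(T)$ on which the signature vanishes.

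\defn{Definition of $Y$ and $\psi$}
Fix a datum $D$. Give $F_i\times D^2$ the spin structure with quadratic form $q_i$. Let $Y_i:=F_i\times S^1$ be its boundary, and let $Y:=\bigsqcup Y_i$. Choose $\psi_i:F_i\to T$ inducing $\ell_i$. Define $\psi:Y\to T$ by
$$\psi(p,z):=\psi_i(p)+zm_i\qquad\text{for }p\in F_i,\ z\in\R/\Z.$$
For the map $\psi_i$, the manifolds $(F_i)_J$ with $|J|=2,1,0$ represent $t_{ijk}$, $d_{ij}\eta$, $\Arf(q_i)\eta^2$, respectively. Therefore $[Y_i,\psi]=\tau_i$.

\defn{Definition of a filling}
A {\it filling} of $D$ is a compact spin $4$-manifold $Z$ with a spin identification $\partial Z=-Y$ and a map $Z\to T$ extending $\psi$. For two fillings put
$$Z'-Z:=[Z'\cup_Y(-Z)]\in\Omega_4(T).$$
We use the standard properties of this difference.
\begin{itemize}
\item[(A)] $(Z''-Z')+(Z'-Z)=Z''-Z$.
\item[(B)] $Z'-Z=0$ if and only if $Z$ and $Z'$ are spin bordant over $T$ relative to the boundary.
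\item[(C)] If $Z'$ is obtained from $Z$ by replacing a codimension zero piece $Q$ with a piece $Q'$ having the same boundary, then $Z'-Z=[Q'\cup(-Q)]$.
\end{itemize}

A {\it marked exterior} of $f$ is a filling whose underlying manifold is $E_f$, with the boundary identified with $Y$ by a normal framing of $f$. In a marked exterior the meridians map to the $m_i$, and the spin structure extends over $X$. Hence the framing is the Seifert framing and $D$ is the datum of $f$. Conversely, a link with datum $D$ has a marked exterior, because $T$ is aspherical.

\defn{Definition of $\theta$}
Let $E$ and $E'$ be marked exteriors of $f$ and $f'$. Both have the signature of $X$, so $E'-E\in R_4$. Put
$$\theta(f',f):=(E'-E)\bmod I_D\ \in G_D.$$

\begin{lem}\label{lemChange}
Let $E$ be a marked exterior of $f$. As $E'$ ranges over all marked exteriors of the same link $f$, the difference $E'-E$ ranges over $I_D$.
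\end{lem}

So by (A), $\theta$ is well defined and $\theta(f'',f')+\theta(f',f)=\theta(f'',f)$.

\begin{lem}\label{lemInv}
Concordant links $f$ and $f'$ have the same datum, and $\theta(f',f)=0$.
\end{lem}

\begin{lem}\label{lemConc}
Let $f$ and $f'$ have the same primitive datum. If they have marked exteriors with $E'-E=0$, then they are concordant.
\end{lem}

In the next three lemmas $X=S^4$.

\begin{lem}\label{lemKnot}
For $\gamma\subset F_i$, the link $f^{\gamma,K}$ has the same datum as $f$, and $\theta(f^{\gamma,K},f)$ is the class of $\Arf(K)\,\eta^2\ell_i(\gamma)m_i$.
\end{lem}

\begin{lem}\label{lemSum}
For a $2$-link $g$, the link $f\#g$ has the same datum as $f$, and $\theta(f\#g,f)=0$.
\end{lem}

Fillings can be stabilized too. To stabilize the $i$-th component, glue to $Z$, along $D^2\times S^1\subset Y_i$, a marked exterior of the unknotted torus, mapped to the $i$-th coordinate circle. This turns a marked exterior of $f$ into a marked exterior of the stabilized link. By (C), stabilizing two fillings in the same way preserves their difference.

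\begin{lem}\label{lemReal}
Let $Z$ be a filling of a primitive datum, with zero signature. Then there are a stabilization $Z^+$ of $Z$ and a marked exterior $E'$ of some link in $S^4$ such that $E'-Z^+=0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thmr} modulo Lemmas \ref{lemChange}, \ref{lemInv}, and \ref{lemConc}]
The ``only if'' part is Lemma \ref{lemInv}. If $\theta(f',f)=0$, then by Lemma \ref{lemChange} the marked exteriors can be chosen with $E'-E=0$. Now apply Lemma \ref{lemConc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} modulo Theorem \ref{thmr} and Lemma \ref{lemKnot}]
For $r=2$ we have $R_4=\{0,\eta^2m_1m_2\}$. A marked exterior of $f$ is a null-bordism of $-Y$, so $\tau_1+\tau_2=0$. Hence $\Arf(q_i)=0$ and $\tau_1=\tau_2=d_{12}\eta m_1m_2$. So $I_D$ is generated by $d_{12}\eta^2m_1m_2$. Thus $G_D=\Z_2$ if $d_{12}=0$, and $G_D=0$ if $d_{12}=1$.

By Lemma \ref{lemKnot}, $\theta(f^\gamma,f)$ is the class of $\eta^2m_1m_2$. So any link $f'$ with the datum of $f$ has $\theta(f',f)=0$ or $\theta(f',f^\gamma)=0$. Both assertions now follow from Theorem \ref{thmr}.
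\end{proof}

\begin{proof}[Proof of Theorem \ref{thmReal} modulo Lemma \ref{lemReal}]
(I). The condition $\sum\tau_i=0$ says that $D$ has a filling $Z$. It is therefore necessary. If it holds, then $Z\cup(F\times D^2)$ is a closed spin manifold, so the signature of $Z$ is divisible by $16$. Make the signature zero by adding $K3$ surfaces with suitable orientations, and apply Lemma \ref{lemReal}.

(II). Let $E$ be a marked exterior of $f$, and let $[M]\in R_4$ represent $x$. Apply Lemma \ref{lemReal} to $Z:=E\sqcup M$. For the corresponding stabilization $E^+$ of $E$ we get $E'-E^+=Z^+-E^+=Z-E=[M]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} modulo Theorem \ref{thmr} and Lemma \ref{lemSum}]
Part (I) is immediate.

For (II), start with the trivial $2$-link $o$. Choose the ball for the connected sum so that $o\#g$ is isotopic to $g$. Away from this ball, for each $i<j$, attach a tube to the $i$-th sphere along an arc that links the $j$-th sphere once and no other sphere. The resulting link $f$ is primitive.

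The trace of these attachments is an embedded cobordism $C\subset S^4\times I$ from $o$ to $f$. The same attachments give an embedded cobordism $C'$ from $g$ to $f\#g$. Stack $C'$, a concordance from $f\#g$ to $f$, the reverse of $C$, and disjoint balls in $D^5$ bounded by $o$. The $i$-th component of the result consists of a handlebody of genus $r-i$ and a punctured copy of it, glued by the identity of $F_i$. This is a punctured connected sum of $r-i$ copies of $S^1\times S^2$.
\end{proof}

\section{Proof of Lemmas \ref{lemChange} and \ref{lemInv} (that $\theta$ is a well-defined concordance invariant).}

\begin{proof}[Proof of Lemma \ref{lemChange}]
Both $E$ and $E'$ use Seifert framings. So after an ambient isotopy they have the same underlying manifold and the same identification of its boundary with $Y$. Their maps to $T$ induce the same homomorphism on $H_1$. Hence the difference of the maps lifts to $\R^r$, and the lift is a constant element of $\Z^r$ on each $Y_i$. Their spin structures both come from $X$. They can differ only by the identifications along the $Y_i$, for each of which there are two choices.

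Therefore, up to a homotopy fixed on $Y$, we obtain $E'$ from $E$ by replacing each collar $Y_i\times A$ with $Y_i\times A_i$. Here $A$ is an interval with the constant map to $T$ and the product spin structure. The interval $A_i$ carries a loop in $T$ and one of the two spin structures relative to its ends. The map on $Y_i\times A_i$ is the sum of $\psi$ and the loop. Conversely, every such replacement gives a marked exterior. By (C),
$$E'-E=\sum_i\pm\tau_i\cdot[A_i\cup(-A)].$$
The circle $A_i\cup(-A)$ can carry any loop and either spin structure, so its class is an arbitrary element of $\Omega_1(T)$. This group is generated by $\eta$ and the $m_j$. Since $\eta\tau_i=m_i\tau_i$, the differences fill exactly $I_D$.
\end{proof}

In terms of Seifert manifolds, the loop $m_j$ on $A_i$ adds a parallel copy of $Y_i$ to the preimage of a point under the $j$-th coordinate of $E\to T$.

\begin{proof}[Proof of Lemma \ref{lemInv}]
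Let $W\subset X\times I$ be the exterior of a concordance. The meridians identify $H_1(W)$ with $V$, compatibly with both ends. Extend the Seifert framing of $f$ over $F\times I$. The push-offs of a curve at the two ends are homologous in $W$. So the framing at the other end is the Seifert framing of $f'$, and the linking classes agree. The spin structure induced on $F\times I$ shows that the Rokhlin forms agree.

Identify the lateral boundary of $W$ with $Y\times I$ as a spin manifold. Since $T$ is aspherical, the map $Y\times I\to Y\xrightarrow{\psi}T$ extends over $W$. This makes $W$ a bordism between marked exteriors of $f$ and $f'$, and (B) applies.
\end{proof}

\section{Additional lemmas.}

The next lemma is where we first use primitivity.

\begin{lem}\label{lemSpheres}
Let $D$ be primitive and $e\in\{0,1\}$. Let $W$ be a compact connected $(4+e)$-manifold whose boundary contains $Y\times I^e$. Suppose that a map $\phi:W\to T$ is given by $\psi$ on $Y\times I^e$ and induces an isomorphism $\pi_1(W)\to V$. Put
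$$U:=W\cup_{Y\times I^e}(F\times D^2\times I^e).$$
Then $U$ is simply connected, and every map $S^2\to U$ is homotopic to a map into $\Int W$.
\end{lem}

\begin{proof}
By van Kampen's theorem, $\pi_1(U)$ is a quotient of $\pi_1(W)=V$ in which the meridians $m_i$ vanish. So $\pi_1(U)=0$ and $\pi_2(U)=H_2(U)$.

The group $H_2(U,W)$ is freely generated by the meridian discs, and it maps isomorphically to $H_1(W)$. Hence any $x\in H_2(U)$ is the image of some $x'\in H_2(W)$.

For a closed curve $\gamma\subset F_i$, the torus $\gamma\times S^1\subset Y_i$ bounds $\gamma\times D^2$ in $U$, while
$$\phi_*[\gamma\times S^1]=\ell_i(\gamma)\wedge m_i\in H_2(T).$$
These elements generate $H_2(T)$. So we may add such tori to $x'$, without changing $x$, until $\phi_*x'=0$. Now $x'$ is spherical by Hopf's exact sequence $\pi_2(W)\to H_2(W)\to H_2(\pi_1(W))$.
\end{proof}

\defn{Definition of a twisted structure}
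Put $H:=H_2(X)$ and $P:=K(H,2)$. Let $\kappa_X:X\to P$ induce the identity of $H$. Let $H'\subset H$ be the kernel of $w_2(X):H\to\Z_2$. If $X$ is spin, let $L$ be the trivial complex line bundle over $P$. Otherwise choose $L$ so that $c_1(L)\in H^2(P)=H^2(X)$ is an indivisible lift of $w_2(X)$.

A {\it twisted structure} on an oriented manifold $M$ is a map $\kappa:M\to P$ with a spin structure on $TM\oplus\kappa^*L$. Up to isomorphism, $X$ has a unique twisted structure with $\kappa=\kappa_X$. Denote the corresponding bordism theory by $\Omega^{\tw}_*$. For $X=S^4$ it is ordinary spin bordism.

\begin{lem}\label{lemGroups}
We have $\Omega_3^{\tw}=\Omega_5^{\tw}=0$. The map $\Omega_2^{\tw}\to H$, $[M]\mapsto\kappa_*[M]$, takes values in $H'$. Moreover:
\begin{itemize}
\item[(I)] if $X$ is spin, then $\Omega_1^{\tw}=\Omega_1^{\spin}$ and $\Omega_2^{\tw}=\Omega_2^{\spin}\oplus H$;
\item[(II)] otherwise $\Omega_1^{\tw}=0$ and $\Omega_2^{\tw}\to H$ is injective.
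\end{itemize}
\end{lem}

\begin{proof}
The values lie in $H'$ because closed oriented surfaces have $w_2=0$. The space $P$ is a product of copies of ${\mathbb C}P^\infty$.

If $X$ is spin, then $\Omega_*^{\tw}=\Omega_*^{\spin}(P)$, which gives (I). In the Atiyah--Hirzebruch spectral sequence, the only terms of total degree $3$ or $5$ are $H_2(P;\Omega_1^{\spin})$ and $H_4(P;\Omega_1^{\spin})$. The differentials $d_2$ entering and leaving them are dual to $Sq^2$, the entering ones after reduction modulo $2$. The complex $(H^*(P;\Z_2),Sq^2)$ is a tensor product of complexes with $Sq^2x^n=nx^{n+1}$. So it is acyclic in positive degrees, and both terms die.

If $X$ is not spin, write $P={\mathbb C}P^\infty\times P'$ with $L$ pulled back from the canonical bundle on the first factor. Then $\Omega_*^{\tw}=\Omega_*^{\spin^c}(P')$. The groups $\Omega_n^{\spin^c}$ vanish for $n=1,3,5$, and $\Omega_2^{\spin^c}\cong\Z$ is detected by $c_1$. Since $P'$ has only even-dimensional cells, the assertions follow.
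\end{proof}

\begin{lem}\label{lemSurgery}
Let $U$ be a compact simply connected $5$-manifold with $\partial U=X\sqcup(-X)$. Suppose that the twisted structures of the two copies of $X$ extend over $U$. Then a finite sequence of surgeries on $2$-spheres turns $U$ into a manifold diffeomorphic to $X\times I$ relative to the boundary.
\end{lem}

\begin{proof}
Since $\Omega_5^{\tw}=0$, there is a twisted bordism $N^6$ from $U$ to $X\times I$ relative to the boundary. By surgeries in its interior we make $N$ simply connected and $\kappa_*:H_2(N)\to H$ injective. This is possible because a $2$-sphere in the kernel of $\kappa_*$ has trivial normal bundle.

Both $U$ and $X\times I$ contain $X$, so their second homology groups map onto $H_2(N)=H$. Hence $H_j(N,U)=H_j(N,X\times I)=0$ for $j\le2$. By duality, $H_*(N,U)$ is free and concentrated in degree $3$.

A $6$-dimensional simply connected cobordism between simply connected manifolds with this property has a handle decomposition with only $3$-handles. This is Smale's theorem on minimal handle decompositions \cite{Sm}. The handles give the required surgeries.
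\end{proof}

\section{Proof of Lemma \ref{lemConc} (that the invariants are complete).}

Let $M:=E'\cup_Y(-E)$, with its map $\phi:M\to T$. We shall deduce the lemma from the following claim, which is proved afterwards. For $X=S^4$ the claim is just the hypothesis $E'-E=0$.

\begin{itemize}
\item[Claim.] The twisted structure of $X$ can be chosen, for $f$ and for $f'$, so that the two choices agree on the tubular neighborhood $F\times D^2$ and the resulting class $[M,\phi]\in\Omega_4^{\tw}(T)$ is zero.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lemConc} modulo the Claim]
Take a connected twisted null-bordism $\phi:W\to T$, and write its boundary as $E'\cup(Y\times I)\cup(-E)$. The homomorphism $\pi_1(W)\to V$ is onto. Its kernel is normally generated by finitely many elements, so surgeries on circles make it an isomorphism. Put
$$U:=W\cup(F\times D^2\times I).$$
Then $\partial U=X\sqcup(-X)$, the twisted structures extend over $U$, and $F\times0\times I\subset U$ joins $f$ to $f'$. By Lemma \ref{lemSpheres}, $U$ is simply connected. By Lemma \ref{lemSurgery}, $U$ can be turned into $X\times I$ by some number $n$ of successive surgeries on $2$-spheres.

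Suppose that $n>0$. By Lemma \ref{lemSpheres} and general position, the first of these spheres is homotopic to a sphere embedded in $\Int W$. Homotopic embeddings of $S^2$ in a simply connected $5$-manifold are isotopic \cite{Ha}. So we may assume that the first surgery takes place in $\Int W$.

This surgery does not change $\pi_1(W)$, and $\phi$ extends over its trace because $\pi_2(T)=0$. We obtain a new pair $W\subset U$ which satisfies the hypothesis of Lemma \ref{lemSpheres} and requires only $n-1$ surgeries. By induction we reach $n=0$. Then $U=X\times I$, and $F\times0\times I$ is a concordance between $f$ and $f'$.
\end{proof}

\begin{proof}[Proof of the Claim]
The components of $f$ are null-homologous. So $\kappa_X$ is homotopic to a map $\kappa$ that is constant on $F\times D^2$. The twisted structure then restricts to a spin structure on $F\times D^2$. We may change $\kappa$ relative to $F\times D^2$ by the coboundary $\delta b$ of any class $b\in H^1(F;H)$. This does not change the homotopy class of $\kappa$ on $X$. It changes the spin structure on $F$ by $w_2(b)\in H^1(F;\Z_2)$. The same applies to $f'$.

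If $X$ is spin, the markings already identify the two spin structures on $F\times D^2$. Otherwise $w_2:H\to\Z_2$ is onto, so we can choose $b$ to make them isomorphic, and we fix an isomorphism. In both cases $M$ acquires a twisted structure.

As in Section 2, the class $[M,\phi]$ is zero if and only if $[M_J]=0\in\Omega^{\tw}_{4-|J|}$ for all $J$.

{\it Case $J=\emptyset$.} Attaching $F\times D^2\times I$ to $M\times I$ gives a twisted bordism from $M$ to $X\sqcup(-X)$. So $[M]=0$.

{\it Case $|J|=1$.} Here $\Omega_3^{\tw}=0$.

{\it Case $|J|\ge3$.} The class $[M_J]$ vanishes by Lemma \ref{lemGroups} and the hypothesis $E'-E=0$.

These three cases hold for any choice of $\kappa$ as above.

{\it Case $|J|=2$.} By Lemma \ref{lemGroups} and the hypothesis, it suffices to make the classes $\kappa_*[M_J]\in H'$ zero. Up to sign, they are the coordinates of
$$y(\kappa):=\phi_*(\kappa\cap[M])\in\Lambda^2V\otimes H'\subset H_2(T;H),$$
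where $\kappa$ is regarded as an element of $H^2(M;H)$.

Take a closed curve $\gamma\subset F_i$ and $h\in H'$. Change $\kappa$ on $E$ by $\delta b$, where $b:=PD[\gamma]\otimes h$. Since $w_2(h)=0$, the two spin structures on $F\times D^2$ remain isomorphic. We have
$$y(\kappa+\delta b)-y(\kappa)\overset{(1)}{=}\pm\phi_*(\delta b\cap[E])\overset{(2)}{=}\pm\phi_*[\gamma\times S^1]\otimes h\overset{(3)}{=}\pm(\ell_i(\gamma)\wedge m_i)\otimes h,$$
where
\begin{itemize}
\item[(1)] holds because $\delta b\in H^2(E,Y;H)$ is supported in $E$;
\item[(2)] holds because $\gamma\times S^1$ is dual in $Y$ to the pullback of $PD[\gamma]$;
\item[(3)] follows from the definition of $\psi$.
\end{itemize}
Since $D$ is primitive, these elements generate $\Lambda^2V\otimes H'$. So finitely many such changes give $y(\kappa)=0$.
\end{proof}

\section{Proof of Lemmas \ref{lemKnot} and \ref{lemSum}.}

\begin{proof}[Proof of Lemma \ref{lemKnot}]
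Let $Q_K$ and $Q_O$ be the exteriors in $D^3$ of the knotted and the straight arc. Identify their boundary tori using the zero framings. The exterior of $f^{\gamma,K}$ is obtained from $E_f$ by replacing $S^1\times Q_O$ with $S^1\times Q_K$.

Take a marked exterior of $f$. Up to homotopy, its map on $S^1\times Q_O$ is the sum of a loop $v$ on $S^1$ and a map of $Q_O$ to the $i$-th coordinate circle. Here $v\equiv\ell_i(\gamma)$ modulo $m_i$. The second map extends from $\partial Q_O$ over $Q_K$. So does the spin structure, since the meridian and the longitude are bounding in both $Q_O$ and $Q_K$.

We obtain a marked exterior of $f^{\gamma,K}$. In particular the two links have the same datum. By (C), the difference of the marked exteriors is
$$[S^1]\cdot[Q_K\cup(-Q_O)]\overset{(1)}{=}(v+\varepsilon\eta)\cdot\Arf(K)\eta^2m_i\overset{(2)}{=}\Arf(K)\,\eta^2\ell_i(\gamma)m_i$$
for some $\varepsilon\in\Z_2$. Here
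\begin{itemize}
\item[(1)] holds because $Q_K\cup(-Q_O)$ is the zero surgery on $K$, in which the preimage of a point of the circle is a capped Seifert surface of $K$, and because $\Omega_3^{\spin}=0$;
\item[(2)] holds because $\eta^3=0$ and $\eta^2m_i^2=\eta^3m_i=0$.\qedhere
\end{itemize}
\end{proof}

We use the following theorem of Orr \cite{Or}. Take a two-component $2$-link and transverse Seifert manifolds for its components, each disjoint from the other component. Then their framed intersection is framed null-cobordant. That is, the Sato--Levine invariant of a $2$-link is zero.

\begin{proof}[Proof of Lemma \ref{lemSum}]
Let $Q$ be the exterior of $r$ parallel discs in a $4$-ball. Let $Q'$ be the exterior of the part of $g$ that is kept in $f\#g$. The exterior of $f\#g$ is obtained from $E_f$ by replacing $Q$ with $Q'$. Both $H_1(Q)$ and $H_1(Q')$ are freely generated by the meridians. So the map to $T$ and the spin structure extend from $\partial Q$ over $Q'$. Hence the datum is unchanged, and $\theta(f\#g,f)$ is the class of $M:=Q'\cup(-Q)$.

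The manifold $M$ is $E_g$ with a copy of $D^3\times S^1$ attached to each boundary component. It has $H_1(M)=V$ and Euler characteristic $2-2r$, so $H^2(M)=0$. We check that every $[M_J]$ vanishes.

For $J=\emptyset$ the signature is zero, and for $|J|=1$ we have $\Omega_3^{\spin}=0$. For $J=\{i,j\}$, the surface $M_J$ is framed cobordant to the intersection of Seifert manifolds of the $i$-th and $j$-th spheres. It is null-cobordant by Orr's theorem.

Let $|J|\ge3$ and take distinct $i,j\in J$. Consider the composition
$$u:M\to(\R/\Z)^{\{i,j\}}\to S^2,$$
where the second map has degree one and collapses the complement of a disc. Let $N$ be the pullback of the Hopf bundle to the $2$-torus. Since $H^2(M)=0$, the map $u$ factors as $M\to N\to S^3\to S^2$.

By Poincar\'e duality, $H^3(N)$ is generated by a product of classes of degrees $1$ and $2$. So it maps to zero in $H^3(M)$. By Hopf's theorem, $M\to S^3$ is null-homotopic on the complement of a small ball, and so is $u$.

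Thus $M_{\{i,j\}}$ is framed cobordant in $M$ to a surface in a small ball. We may take this ball disjoint from $M_{J\setminus\{i,j\}}$. Intersecting the cobordism with $M_{J\setminus\{i,j\}}\times I$ shows that $[M_J]=0$.
\end{proof}

\section{Proof of Lemma \ref{lemReal} (that the invariants are realized).}

We first show that unknotted handles allow a link to be moved off embedded spheres.

\begin{lem}\label{lemOff}
Let $C$ be a closed oriented surface embedded in a closed oriented $4$-manifold $U$. Let $S\subset U$ be a union of disjoint embedded $2$-spheres whose inclusion is homotopic to a map missing $C$. Then some stabilization of $C$ is isotopic to a surface disjoint from $S$.
\end{lem}

\begin{proof}
Make the map that misses $C$ a generic immersion. Add kinks to it so that its normal Euler numbers are those of $S$. By \cite[\S1.6]{FQ}, it can then be transformed into $S$ by a finite sequence of ambient isotopies, finger moves, and Whitney moves. We keep $C$ disjoint from the spheres at each step.

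An ambient isotopy is applied to $C$ as well. A finger move takes place near an arc, which $C$ misses after a small isotopy.

A Whitney move takes place near an embedded disc $\Delta$. We may assume that $C$ meets $\Delta$ transversally at interior points. Let $p$ be one of them. Take a small ball disjoint from $C$ around a corner of $\Delta$. In suitable complex coordinates the two sheets are $\{z=0\}$ and $\{w=0\}$, and $\Delta$ is the real quadrant $z,w\ge0$. The torus $\{|z|=|w|=\epsilon\}$ is unknotted, misses the spheres, and meets $\Delta$ transversally in one point $p'$.

Join $p$ to $p'$ by an arc in $\Delta$ that avoids the other points of $C\cap\Delta$ and enters the ball once. Tube $C$ to the suitably oriented torus, using the normal circle bundle of $\Delta$ over the arc. This is a stabilization of $C$. It removes $p$ from $C\cap\Delta$ and creates no intersections with the spheres or with $\Delta$. After all such points are removed, the Whitney move misses $C$.
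\end{proof}

\begin{proof}[Proof of Lemma \ref{lemReal}]
By surgeries in $\Int Z$ we may assume that $Z$ is connected and $\pi_1(Z)\to V$ is an isomorphism. Put $U:=Z\cup(F\times D^2)$. This is a closed spin $4$-manifold of signature zero, and it is simply connected by Lemma \ref{lemSpheres}.

By Wall's theorem \cite{Wa}, closed simply connected $4$-manifolds with isomorphic intersection forms become diffeomorphic after connected sums with copies of $S^2\times S^2$. Taking these sums inside $Z$, we may assume that $U$ is a connected sum of copies of $S^2\times S^2$. None of these changes affects the bordism class of the filling.

Let $S$ be the union of the spheres $S^2\times{\rm pt}$, one in each summand. By Lemma \ref{lemSpheres}, the inclusion of $S$ is homotopic to a map missing $F\times0$. By Lemma \ref{lemOff}, after an isotopy $S$ lies in the interior of the exterior $Z^+$ of a stabilization of $F\times0$.

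Surgery on $S$ turns $U$ into $S^4$, and $Z^+$ into the exterior $E'$ of a link. The spin structure and the map to $T$ extend over the trace of the surgery, since $\pi_1(S^2)=\pi_2(T)=0$. So $E'$ is a marked exterior, and $E'-Z^+=0$ by (B).
\end{proof}

\section{On the primitivity assumption.}

For a link of a torus and a sphere in $S^4$, the values of $a_{12}$ form a subgroup $k\Z$ with $k\ge0$. The link is primitive exactly when $k=1$. The following lemma shows that this is the only $k$ for which the number of concordance classes with a given datum is always finite. Other infinite families of such links are given in \cite{AMY}.

\begin{lem}
For each $k\ge0$, $k\ne1$, there are infinitely many pairwise non-concordant links $S^1\times S^1\sqcup S^2\to S^4$ with the same datum and with ${\rm Im}\,a_{12}=k\Z$.
\end{lem}

\begin{proof}
Let $\Phi$ be the free group on the meridians $x_1,x_2$ of the trivial $2$-link. The group $\Phi'/\Phi''$ is a free module over $\Z[x_1^{\pm1},x_2^{\pm1}]$ with generator $[x_1,x_2]$. For $n\ge1$ choose $c_n\in\Phi'$ representing $(x_1-1)^{n-1}[x_1,x_2]$.

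Attach a tube to the first sphere along an arc representing $x_2^kc_n$. The resulting link has ${\rm Im}\,a_{12}=k\Z$, and its group is
$$\pi=\langle x_1,x_2\mid[x_1,x_2^kc_n]\rangle.$$
Hence $\pi'/\pi''$ is the cyclic module with the relation
$$\sum_{j=0}^{k-1}x_2^j+x_2^k(x_1-1)^n=0.$$

Take a prime $p$ dividing $k$. The quotient of $\pi'/\pi''$ by the ideal $(p,\,x_2-1,\,(x_1-1)^s)$ has dimension $\min(n,s)$ over $\Z_p$. This quotient is determined by a nilpotent quotient of $\pi$ together with the meridian basis of its abelianization. By Stallings' theorem \cite{St}, it is a concordance invariant for every $s$.

So links with different $n$ are not concordant. They can be parametrized to have the same linking classes, and there are only finitely many Rokhlin forms. Hence infinitely many of them share a datum.
\end{proof}

\end{document}
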